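\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\title{A short proof of Sasaya's inequality between Ahlfors regular conformal dimension and spectral dimension for resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ass}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\qs}{\sim_{\mathrm{QS}}}
\newcommand{\ard}{\dim_{\mathrm{ARC}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ds}{\overline{d_s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
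Let $R$ be the metric of a resistance form on a set $X$. Suppose that $R$ is complete and uniformly perfect and carries a doubling measure. Sasaya proved that $\ard(X,R)\le\ds<2$, where $\ard$ is the Ahlfors regular conformal dimension and $\ds$ is a version of the spectral dimension that is uniform over points and scales. His proof rests on Kigami's characterization of $\ard$ by discrete $p$-energies. We give a short direct proof which uses no characterization of $\ard$. For each $q\in(\ds,2)$ we write down a $q$-Ahlfors regular metric quasisymmetric to $R$, as a weighted supremum of increments of cutoff functions. The weights come from stationary distributions of finite Markov chains.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020:} Primary 30L10; Secondary 28A75, 31E05, 35K08.\\
\textbf{Key words and phrases:} conformal dimension, spectral dimension, resistance form, doubling measure, stationary distribution.

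\section{Introduction and main results}

This paper concerns an upper bound, in terms of a heat kernel, for a quasisymmetric invariant of metric spaces. We begin by defining the invariant.

\begin{defi}[Quasisymmetry]
Two metrics $d,\rho$ on a set $X$ are \emph{quasisymmetric}, in symbols $d\qs\rho$, if some homeomorphism $\theta$ of $[0,\infty)$ satisfies
\[\frac{\rho(x,y)}{\rho(x,z)}\le\theta\Bigl(\frac{d(x,y)}{d(x,z)}\Bigr)\qquad(x,y,z\in X,\ x\ne z).\]
\end{defi}

\begin{defi}[Ahlfors regular conformal dimension]
Let $q>0$. A metric $\rho$ on $X$ is \emph{$q$-Ahlfors regular} if every $\rho$-ball of radius $t\le\diam(X,\rho)$ has $q$-dimensional Hausdorff measure comparable to $t^q$, with uniform constants. We write $\ard(X,d)$ for the infimum of those $q$ for which some $q$-Ahlfors regular metric is quasisymmetric to $d$.
\end{defi}

The invariant goes back to Bourdon and Pajot \cite{BP} and to Bonk and Kleiner \cite{BK}. To bound it from above one has to produce a metric. The general tool for this is the characterization of $\ard$ as a critical exponent for combinatorial moduli or discrete energies. It is due to Carrasco Piaggio \cite{Car}, to Keith and Kleiner (unpublished) and to Kigami \cite{Kig20}, following work of Keith and Laakso \cite{KL}. See \cite{Mur,ESS} for later treatments. The proofs build the metric through a long scale-by-scale modification of weights.

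We are interested in metrics that arise as effective resistances.

\begin{defi}[Resistance form]
Let $\F$ be a vector space of real functions on $X$ which contains the constants and separates points. A nonnegative quadratic form $\E$ on $\F$ is a \emph{resistance form} if
\begin{itemize}
\item $\E$ vanishes exactly on the constants, and makes $\F$ modulo constants a Hilbert space;
\item for $u\in\F$, the function $0\vee(1\wedge u)$ lies in $\F$ and has energy at most $\E(u)$;
\item $R(x,y)^{-1}:=\inf\{\E(u)\mid u\in\F,\ u(x)=1,\ u(y)=0\}$ is positive for $x\ne y$.
\end{itemize}
The infimum is then a minimum, and $R$, with $R(x,x)=0$, is a metric \cite{Kig01}.
\end{defi}

\begin{defi}[Doubling measure]
Write $B(x,r)$ for the open ball in the metric $R$. A Borel measure $\nu$ is \emph{doubling} if there is $C$ such that $0<\nu(B(x,2r))\le C\nu(B(x,r))<\infty$ for all $x\in X$ and $r>0$.
\end{defi}

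The hypotheses below are those of Sasaya \cite{Sas}, and are in force throughout. The form need not be local, and the space need not be bounded or connected.

\begin{ass}\label{ass}
$(\E,\F)$ is a resistance form on a set $X$ with more than one point, $R$ is complete, $\ard(X,R)<\infty$, and $\mu$ is a doubling measure on $(X,R)$.
\end{ass}

Let $C_0(X)$ be the space of compactly supported continuous functions. Let $\D_\mu\subset\F\cap L^2(\mu)$ be the closure of $\F\cap C_0(X)$ in the norm $(\E(u)+\|u\|_{L^2(\mu)}^2)^{1/2}$. Suppose that closed balls are compact and that $\F\cap C_0(X)$ is uniformly dense in $C_0(X)$; both are checked below. Then, by \cite[Theorems 9.4 and 10.4]{Kig12}, $(\E,\D_\mu)$ is a regular Dirichlet form on $L^2(\mu)$, and its semigroup $\{T_t\}_{t>0}$ has a jointly continuous symmetric kernel $p_\mu(t,x,y)$ satisfying the Chapman--Kolmogorov equation.

Our purpose is to give a simple proof of the main theorem of \cite{Sas}.

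\begin{thm}[{Sasaya \cite[Theorem 1.9]{Sas}}]\label{main}
The limit
\[\ds:=\lim_{\lambda\to\infty}\ \sup_{x\in X,\ 0<t<\diam(X,R)}2\,\frac{\log\bigl(p_\mu(t/\lambda,x,x)/p_\mu(t,x,x)\bigr)}{\log\lambda}\]
exists, and $\ard(X,R)\le\ds<2$.
\end{thm}

The proof in \cite{Sas} starts from a tree-indexed partition of $X$ satisfying Kigami's basic framework. It compares the resistances of the associated graphs with $R$ by means of flows, and relates $\ds$ to volume growth through the heat kernel estimate \cite[Theorem 15.6]{Kig12}. It then applies \cite[Theorem 4.7.9]{Kig20}, a consequence of the characterization of $\ard$ mentioned above, together with its extension to noncompact spaces \cite{Sas1}.

We use none of these results. From the theory of resistance forms we quote only the existence of $p_\mu$, which is needed to state the theorem, and the approximation of $\E$ by finite networks (Proposition \ref{trace}).

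Put $V(x,r)=\mu(B(x,r))$, and let $\alpha_\mu$ be the infimum of those $\alpha>0$ for which there is $C$ with
\begin{equation}\label{vol}
V(x,r)\le C(r/r')^\alpha V(x,r')\qquad(x\in X,\ 0<r'\le r).
\end{equation}
It is finite because $\mu$ is doubling. A short computation gives $\ds=2\alpha_\mu/(1+\alpha_\mu)$ (Proposition \ref{dsvol}). The substance of Theorem \ref{main} is therefore the following construction.

\begin{thm}\label{main2}
Let $2\alpha_\mu/(1+\alpha_\mu)<q<2$. There are a family $\B$ of balls, functions $\varphi_B\in\F$ $(B\in\B)$ and a doubling measure $\nu$ such that
\begin{equation}\label{rho}
\rho(x,y)=\sup_{B\in\B}\nu(B)^{1/q}\,|\varphi_B(x)-\varphi_B(y)|
\end{equation}
is a $q$-Ahlfors regular metric with $R\qs\rho$.
\end{thm}

Here $\varphi_B$ is a cutoff function for $B$. The triangle inequality for $\rho$ is automatic, and the task is to choose $\nu$ so that $\rho(x,y)^q$ is comparable to $\nu(B(x,R(x,y)))$. This holds if, inside each $B$, the measure $\nu/\nu(B)$ dominates both $\mu/\mu(B)$ and the normalized energy measure of $\varphi_B$, up to a power $\eps$ of the ratio of scales. To find such a $\nu$, consider a particle which, while it is in a ball $B$ of radius $r$, is moved at rate $r^{-\eps}$ to a random point of $B$ drawn from a mixture of those two measures. We take for $\nu$ an equilibrium measure of this motion. The required bound says that the flow into a small ball cannot exceed the flow out of it, and it is obtained for all scales at once from one test function (Lemma \ref{station}).

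The closest precedent for this step is the construction of doubling measures by Vol'berg and Konyagin \cite{VK}. It was adapted to conformal dimension in \cite{KL,Mur} and to Dirichlet forms in \cite{BM,KM}. Those arguments redistribute mass inductively, one scale at a time. We have not found the argument by stationary distributions in the literature. Deforming a metric by a doubling measure is an idea of David and Semmes \cite{DS}, and bump functions weighted by a power of the measure, as in \eqref{rho}, are in the spirit of Semmes's variant \cite{Sem} of Assouad's embedding. The estimates of Section \ref{secres} are known in essence. We prove them in full and indicate their origins there.

Section \ref{secres} treats cutoff functions, energy measures and the heat kernel. In Section \ref{secmeas} we construct $\nu$, and in Section \ref{secpf} we deduce Theorems \ref{main2} and \ref{main}. The other two theorems of \cite{Sas}, on the exponent of a partition and on a counterexample for the pointwise spectral dimension, are neither used nor reproved.

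\subsection{Notation}\label{secnot}
\begin{itemize}
\item $a\vee b$ and $a\wedge b$ are the maximum and minimum, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $\sigma(f)=\int f\,d\sigma$.
\item $f\lesssim g$ means $f\le Cg$ with $C$ independent of the points, radii, times and balls involved, and $f\asymp g$ means $f\lesssim g\lesssim f$.
\item A set is \emph{$r$-separated} if its points are at mutual distances at least $r$. By comparing $\mu$-volumes, a $\delta r$-separated subset of a ball of radius $r$ has at most $C(\delta)$ points. As $R$ is complete, closed balls are compact.
\item Convergence of measures is \emph{vague}, that is, against $C_0(X)$. A sequence of measures which is bounded on each ball has a convergent subsequence. If $\nu_n\to\nu$, then $\nu(U)\le\liminf\nu_n(U)$ for open $U$, and $\limsup\nu_n(K)\le\nu(K)$ for compact $K$.
\item We fix $\kappa>1$ such that $B(x,r)\setminus B(x,r/\kappa)\ne\emptyset$ whenever $B(x,r)\ne X$. This property, \emph{uniform perfectness}, holds for Ahlfors regular metrics and is preserved by quasisymmetry \cite[Chapter 11]{Hei}. It is our only use of $\ard(X,R)<\infty$.
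\end{itemize}

\section{Resistance forms}\label{secres}

By the definition of $R$,
\begin{equation}\label{res}
(u(x)-u(y))^2\le R(x,y)\,\E(u)\qquad(u\in\F,\ x,y\in X).
\end{equation}
In particular every $u\in\F$ is continuous. Fix nonempty finite sets $Y_1\subset Y_2\subset\cdots$ whose union is dense in $X$. We recall the description of $\E$ by its traces on these sets.

\begin{prop}[{\cite[Sections 2.1--2.3]{Kig01}}]\label{trace}
There are numbers $c_n(y,z)=c_n(z,y)\ge0$ such that, for every $u:X\to\mathbb{R}$,
\[\E_n(u):=\frac12\sum_{y,z\in Y_n}c_n(y,z)(u(y)-u(z))^2=\min\{\E(v)\mid v\in\F,\ v=u\text{ on }Y_n\}.\]
A continuous function $u$ lies in $\F$ if and only if $\sup_n\E_n(u)<\infty$, and in that case the supremum equals $\E(u)$.
\end{prop}

\begin{lem}[Cutoff functions]\label{cut}
There is $A\ge1$ such that for all $x\in X$ and $r>0$, some $\varphi_{x,r}\in\F$ with values in $[0,1]$ equals $1$ on $B(x,r/9)$, vanishes outside $B(x,r)$, and satisfies $\E(\varphi_{x,r})\le A/r$.
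\end{lem}

\begin{proof}
For each $j\ge0$ choose a maximal $2^jr/9$-separated subset of the annulus $B(x,2^{j+1}r)\setminus B(x,2^jr)$, and let $Z$ be the union of these sets. They have bounded cardinality, so $\sum_{z\in Z}1/R(x,z)\lesssim1/r$. The balls $B(z,R(x,z)/9)$, $z\in Z$, cover $X\setminus B(x,r)$.

For $z\in Z$ take $u_z\in\F$ with $u_z(x)=1$, $u_z(z)=0$ and $\E(u_z)=1/R(x,z)$. By \eqref{res}, $u_z\ge2/3$ on $B(x,r/9)$ and $u_z\le1/3$ on $B(z,R(x,z)/9)$. Hence
\[\varphi=0\vee\Bigl(1\wedge\inf_{z\in Z}(3u_z-1)\Bigr)\]
takes the required values (with $\varphi=1$ if $Z$ is empty). Moreover
\[(\varphi(y)-\varphi(y'))^2\le9\sum_{z\in Z}(u_z(y)-u_z(y'))^2.\]
So $\varphi$ is continuous by \eqref{res}, and $\E_n(\varphi)\le9\sum_z\E(u_z)\lesssim1/r$ for every $n$. Now apply Proposition \ref{trace}.
\end{proof}

By Proposition \ref{trace}, $\F\cap C_0(X)$ is an algebra. By Lemma \ref{cut} it separates points and has no common zero. The Stone--Weierstrass theorem thus gives the density required in the introduction.

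The next lemma is a localized form of \eqref{res}.

\begin{lem}[Energy measures]\label{energy}
For each $u\in\F$ there is a Borel measure $\gamma$ with $\gamma(X)\le2\E(u)$ and
\[(u(x)-u(y))^2\le2R(x,y)\,\gamma\bigl(B(x,3AR(x,y))\bigr)\qquad(x\ne y).\]
\end{lem}

\begin{proof}
Let $\gamma_n$ be the measure on $Y_n$ with mass $\sum_{z'}c_n(z,z')(u(z)-u(z'))^2$ at $z$. Its total mass is at most $2\E(u)$. Take $x,y\in Y_n$ with $\delta:=u(x)-u(y)\ne0$, and put
\[r=R(x,y),\quad U=B(x,2Ar),\quad\varphi=\varphi_{x,2Ar},\quad v=\varphi\wedge\Bigl(0\vee\frac{u-u(y)}{\delta}\Bigr).\]
Since $v$ vanishes outside $U$,
\[(v(z)-v(z'))^2\le(\varphi(z)-\varphi(z'))^2+\delta^{-2}(u(z)-u(z'))^2\bigl(1_U(z)+1_U(z')\bigr).\]
As $v(x)=1$ and $v(y)=0$, we obtain
\[\frac1r\le\E_n(v)\le\E(\varphi)+\frac{\gamma_n(U)}{\delta^2}\le\frac1{2r}+\frac{\gamma_n(U)}{\delta^2},\]
that is, $\delta^2\le2r\gamma_n(U)$.

Let $\gamma$ be a subsequential limit of $\{\gamma_n\}$. Given any $x,y\in X$ with $u(x)\ne u(y)$, apply the last inequality to points $x_n,y_n\in Y_n$ tending to $x,y$. For large $n$ the corresponding balls $U$ lie in a fixed compact subset of $B(x,3AR(x,y))$, so we may pass to the limit.
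\end{proof}

\begin{rem}
The arguments for Lemmas \ref{cut} and \ref{energy} go back to Barlow, Coulhon and Kumagai \cite[Section 2]{BCK}. Variants appear in \cite[Chapter 7]{Kig12} and \cite[Propositions 2.6 and 2.17]{Sas}.
\end{rem}

We now identify $\ds$.

\begin{prop}\label{dsvol}
The limit $\ds$ exists and equals $2\alpha_\mu/(1+\alpha_\mu)$.
\end{prop}

The proof depends on the following on-diagonal estimate.

\begin{lem}\label{heat}
The function $t\mapsto p_\mu(t,x,x)$ is nonincreasing, and for all $x\in X$ and $r>0$,
\[\frac1{4V(x,16Ar)}\le p_\mu\bigl(rV(x,r),x,x\bigr)\le\frac4{V(x,r)}.\]
\end{lem}

\begin{proof}
Write $T=T_{t/2}$. For $f\in C_0(X)$, the identity $Tf(x)=\int p_\mu(t/2,x,\cdot)f\,d\mu$ holds at every $x$, since both sides are continuous. By the Chapman--Kolmogorov equation,
\begin{equation}\label{dual}
p_\mu(t,x,x)^{1/2}=\|p_\mu(t/2,x,\cdot)\|=\sup_{0\ne f\in C_0(X)}\frac{|Tf(x)|}{\|f\|}.
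\end{equation}
The middle term is nonincreasing in $t$ because the semigroup consists of contractions.

Now let $t=rV(x,r)$. Averaging $|u(x)|\le|u(y)|+(r\E(u))^{1/2}$ over $y\in B(x,r)$ gives
\[|u(x)|\le V(x,r)^{-1/2}\|u\|+(r\E(u))^{1/2}\qquad(u\in\D_\mu).\]
For $f\in L^2(\mu)$ and $\varphi\in\D_\mu$, the spectral theorem gives
\[\|Tf\|\le\|f\|,\quad\E(Tf)\le\frac{\|f\|^2}t,\quad\|\varphi-T\varphi\|^2\le t\E(\varphi),\quad\E(\varphi-T\varphi)\le\E(\varphi).\]
Taking $u=Tf$ and then $u=\varphi-T\varphi$, we find
\[|Tf(x)|\le2V(x,r)^{-1/2}\|f\|,\qquad|\varphi(x)-T\varphi(x)|\le2(r\E(\varphi))^{1/2}.\]
By \eqref{dual}, the first inequality is the upper bound. For $\varphi=\varphi_{x,16Ar}$ the second gives $T\varphi(x)\ge1/2$. Since $\|\varphi\|^2\le V(x,16Ar)$, the lower bound also follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dsvol}]
The function $r\mapsto rV(x,r)$ is left continuous and increases strictly from $0$ to $\infty$. Let $r_x(t)$ be the largest $r$ with $rV(x,r)\le t$. Then $r_x$ is a nondecreasing map of $(0,\infty)$ onto itself. For $r=r_x(t)$ we have $rV(x,r)\le t<2rV(x,2r)$, so doubling and Lemma \ref{heat} give
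\[t\asymp rV(x,r),\qquad p_\mu(t,x,x)\asymp1/V(x,r).\]
For $\lambda\ge1$ and $r'=r_x(t/\lambda)$ it follows that
\[Q:=\frac{p_\mu(t/\lambda,x,x)}{p_\mu(t,x,x)}\asymp\frac{V(x,r)}{V(x,r')},\qquad\frac r{r'}\asymp\frac\lambda Q.\]
Thus \eqref{vol} is equivalent to $Q\lesssim(\lambda/Q)^\alpha$, that is, to
\begin{equation}\label{Q}
Q\lesssim\lambda^{\alpha/(1+\alpha)}\qquad(x\in X,\ t>0,\ \lambda\ge1).
\end{equation}

It makes no difference to require \eqref{Q} only for $t<D:=\diam(X,R)$. Indeed, if $D<\infty$ and $t\ge D/2$, then $r_x(t)\ge D/(2\mu(X))$ and so $p_\mu(t,x,x)\asymp1$. Replacing each of the times $t/\lambda$ and $t$ by its minimum with $D/2$ therefore changes $Q$ by a bounded factor, and it does not increase the ratio of the two times.

Let $H(\lambda)$ be the supremum of $Q$ over $x\in X$ and $0<t<D$. We have shown that \eqref{vol} holds if and only if $H(\lambda)\lesssim\lambda^{\alpha/(1+\alpha)}$ for $\lambda\ge1$. In particular $H$ is finite. It is also nondecreasing, at least $1$, and satisfies $H(\lambda\lambda')\le H(\lambda)H(\lambda')$. By Fekete's subadditive lemma, $\log H(\lambda)/\log\lambda$ converges as $\lambda\to\infty$. The limit is the infimum of those $\beta>0$ for which $H(\lambda)\lesssim\lambda^\beta$, and this infimum is $\alpha_\mu/(1+\alpha_\mu)$.
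\end{proof}

\begin{rem}
Estimates like Lemma \ref{heat} are well known; see \cite{Kum} and \cite[Theorem 15.6]{Kig12}. Proposition \ref{dsvol}, including the use of subadditivity, corresponds to \cite[Proposition 2.19]{Sas}.
\end{rem}

\section{Doubling measures from stationary distributions}\label{secmeas}

This section uses only the metric $R$ and the measure $\mu$. For $k\in\mathbb{Z}$ choose a maximal $2^k/18$-separated subset of $X$, and let $\B_k$ be the family of open balls of radius $2^k$ centered at its points. Let $\B$ be the union of these families. Each $B\in\B$ is labeled by its center $x_B$ and radius $r_B$, and balls with different labels count as different. The following two properties hold.
\begin{itemize}
\item[(B1)] For all $x$ and $k$, some $B\in\B_k$ has $R(x,x_B)<2^k/18$. This ball contains $B(x,2^{k-1})$.
\item[(B2)] No point lies in more than $M$ members of $\B_k$, where $M$ does not depend on $k$.
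\end{itemize}

\begin{prop}\label{measure}
Let $\alpha>\alpha_\mu$ and $0<\eps<1$. For each $B\in\B$ let $\gamma_B$ be a Borel measure with $\gamma_B(X)\le1$. Then there is a doubling measure $\nu$ such that
\begin{equation}\label{dom}
\frac{\nu(B(x,s))}{\nu(B)}\gtrsim\Bigl(\frac s{r_B}\Bigr)^{\alpha+\eps}+\Bigl(\frac s{r_B}\Bigr)^{\eps}\gamma_B(B(x,s))
\end{equation}
whenever $B\in\B$, $0<s\le r_B$ and $B(x,s)\subset B$.
\end{prop}

Restrict the measure $\mu/\mu(B)+\gamma_B$ to $B$, where its mass lies in $[1,2]$, and normalize it to a probability measure $\sigma_B$. For $B,x,s$ as in the proposition we have $B\subset B(x,2r_B)$, so \eqref{vol} gives
\begin{equation}\label{sigma}
\sigma_B(B(x,s))\gtrsim(s/r_B)^\alpha+\gamma_B(B(x,s)).
\end{equation}
The key step concerns finitely many balls.

\begin{lem}\label{station}
For every nonempty finite $\A\subset\B$ there is a nonzero finite Borel measure $\nu$, concentrated on $\bigcup_{B\in\A}B$, such that
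\begin{equation}\label{flux}
\nu(B)\,\sigma_B(B(x,s))\le C(r_B/s)^\eps\,\nu(B(x,2s))
\end{equation}
for all $B\in\A$, $x\in X$ and $0<s\le r_B$. The constant $C$ depends only on $M$ and $\eps$.
\end{lem}

\begin{proof}
Put $w=\sum_{B\in\A}r_B^{-\eps}1_B$. The matrix
\[P(B,B')=r_{B'}^{-\eps}\int_{B'}\frac{d\sigma_B}w\qquad(B,B'\in\A)\]
has nonnegative entries and row sums $1$. So it has a stationary probability vector $\pi=\pi P$. Define $\nu=w^{-1}\sum_{B\in\A}\pi_B\sigma_B$. Then $r_B^{-\eps}\nu(B)=(\pi P)_B=\pi_B$. Hence for every bounded Borel function $f$,
\begin{equation}\label{balance}
\sum_{B\in\A}r_B^{-\eps}\int_B\bigl(\sigma_B(f)-f(z)\bigr)\,d\nu(z)=\sum_{B\in\A}\pi_B\sigma_B(f)-\int fw\,d\nu=0.
\end{equation}

Fix $B_*\in\A$, $x\in X$ and $0<s\le r_{B_*}$. Let $U=B(x,2s)$ and
\[f=0\vee\bigl(1\wedge(2-R(x,\cdot)/s)\bigr).\]
Then $1_{B(x,s)}\le f\le1_U$, and the oscillation of $f$ on a ball $B$ is at most $1\wedge(2r_B/s)$. Consequently
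\begin{align*}
\sigma_B(f)-f(z)&\ge-\bigl(1\wedge(2r_B/s)\bigr)1_U(z)&&(z\in B\in\A),\\
\sigma_{B_*}(f)-f(z)&\ge\sigma_{B_*}(B(x,s))-1_U(z)&&(z\in B_*).
\end{align*}
In \eqref{balance}, use the second bound for $B_*$ and the first for all other balls. Since $1\wedge(2r_{B_*}/s)=1$, property (B2) yields
\[r_{B_*}^{-\eps}\,\nu(B_*)\,\sigma_{B_*}(B(x,s))\le M\nu(U)\sum_{k\in\mathbb{Z}}2^{-k\eps}\Bigl(1\wedge\frac{2^{k+1}}s\Bigr)\le Cs^{-\eps}\nu(U).\]
In the last step, the terms with $2^k\ge s$ are summable because $\eps>0$, and those with $2^k<s$ because $\eps<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
Fix $o\in X$. For $n\ge1$, use (B1) to choose $B_n\in\B_n$ containing $B(o,2^{n-1})$. The family
\[\A_n=\{B\in\B\mid B\subset B_n,\ 2^{-n}\le r_B\le2^n\}\]
is finite and contains $B_n$, and each $B\in\B$ belongs to $\A_n$ for all large $n$. Let $\nu_n$ be the measure given by Lemma \ref{station} for $\A_n$. Since $\sigma_{B_m}(B(o,1))>0$, inequality \eqref{flux} gives constants $C_m$, independent of $n$, such that
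\[\nu_n(B_m)\le C_m\,\nu_n(B(o,2))\quad\text{whenever }B_m\in\A_n.\]
The case $m=n$ shows that $\nu_n(B(o,2))>0$, so we may rescale $\nu_n$ to have $\nu_n(B(o,2))=1$. The sequence $\{\nu_n\}$ is then bounded on each ball. A subsequence converges to a nonzero measure $\nu$ which is finite on balls. Passing to the limit in \eqref{flux}, and using \eqref{sigma}, we get
\begin{equation}\label{lim}
\nu(B)\bigl((s/r_B)^\alpha+\gamma_B(B(x,s))\bigr)\lesssim(r_B/s)^\eps\,\nu(B(x,3s))
\end{equation}
for $B,x,s$ as in the proposition.

Given any $x$ and $s$, property (B1) provides $B\supset B(x,6s)$ with $12s\le r_B<24s$. Then \eqref{lim} gives $\nu(B(x,6s))\lesssim\nu(B(x,3s))$. As $\nu\ne0$, all balls have positive measure and $\nu$ is doubling. We may therefore replace $3s$ by $s$ in \eqref{lim}, which proves \eqref{dom}.
\end{proof}

We close the section with the standard passage from doubling measures to Ahlfors regular metrics; compare \cite[Chapter 16]{DS} and \cite[Chapter 14]{Hei}.

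\begin{lem}\label{deform}
Let $\nu$ be a doubling measure, $q>0$, and $\rho$ a metric on $X$ such that
\begin{equation}\label{comp}
\rho(x,y)^q\asymp\nu\bigl(B(x,R(x,y))\bigr)\qquad(x\ne y).
\end{equation}
Then $R\qs\rho$, and $\rho$ is $q$-Ahlfors regular.
\end{lem}

\begin{proof}
Write $W(r)=\nu(B(x,r))$; the constants below do not depend on $x$. If $B(x,r)\ne X$, there is $z$ with $r/(2\kappa)\le R(x,z)<r/2$. The ball $B(z,r/(4\kappa))$ lies in $B(x,r)\setminus B(x,r/(4\kappa))$, and by doubling its measure is at least $cW(r)$ for some $c>0$. So $W(r/(4\kappa))\le(1-c)W(r)$. Iterating this inequality and the doubling inequality, we find $a,b>0$ with
\[W(\lambda r)\lesssim(\lambda^a+\lambda^b)W(r)\qquad(\lambda>0,\ B(x,r)\ne X).\]
By \eqref{comp}, this gives $R\qs\rho$ with $\theta(\lambda)=C(\lambda^a+\lambda^b)^{1/q}$. In particular the two metrics define the same topology, which has no isolated points.

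Let $0<t\le\diam(X,\rho)$ and $U=\{y\mid\rho(x,y)<t\}$. The concentric balls $B(x,2R(x,y))$, $y\in U\setminus\{x\}$, cover $U$, and each has measure $\lesssim\rho(x,y)^q<t^q$. Hence $\nu(U)\lesssim t^q$. If $U=X$, then \eqref{comp} gives $\nu(U)\gtrsim\diam(X,\rho)^q\ge t^q$. Otherwise let $r=\inf_{z\notin U}R(x,z)>0$, and take $z\notin U$ with $R(x,z)<2r$. Then $\nu(U)\ge W(r)\gtrsim\rho(x,z)^q\ge t^q$.

Thus $\nu(U)\asymp t^q$. By the usual covering argument, this estimate for a Borel measure implies the same estimate for the $q$-dimensional Hausdorff measure \cite[Chapter 8]{Hei}.
\end{proof}

\section{Proof of main results}\label{secpf}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $\alpha>\alpha_\mu$ with $2\alpha/(1+\alpha)<q$, and define $\eps\in(0,1)$ by
\[q=\frac{2(\alpha+\eps)}{1+\alpha}.\]
Let $\B$ be the family of Section \ref{secmeas}, and let $\varphi_B=\varphi_{x_B,r_B/2}$ be the function of Lemma \ref{cut}. Apply Lemma \ref{energy} to $\varphi_B$, and multiply the resulting measure by $r_B/(4A)$. This gives a measure $\gamma_B$ with $\gamma_B(X)\le1$ and
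\begin{equation}\label{osc}
(\varphi_B(x)-\varphi_B(y))^2\le3\,\frac s{r_B}\,\gamma_B(B(x,s)),\qquad\text{where }s=3AR(x,y).
\end{equation}
Let $\nu$ be given by Proposition \ref{measure}, and define $\rho$ by \eqref{rho}. Clearly $\rho$ is symmetric, vanishes on the diagonal and satisfies the triangle inequality. It suffices to prove \eqref{comp}, for then $\rho$ is a metric and Lemma \ref{deform} applies. Fix $x\ne y$.

\emph{Lower bound.} Take $k$ with $2^k\le R(x,y)<2^{k+1}$, and take $B\in\B_k$ as in (B1). Then $\varphi_B(x)=1$, $\varphi_B(y)=0$ and $B\supset B(x,R(x,y)/4)$. So
\[\rho(x,y)^q\ge\nu(B)\gtrsim\nu\bigl(B(x,R(x,y))\bigr).\]

\emph{Upper bound.} Let $s=3AR(x,y)$. By doubling, both $\nu(B(x,s))$ and $\nu(B(y,s))$ are comparable to $\nu(B(x,R(x,y)))$. By symmetry it is therefore enough to show that
\begin{equation}\label{goal}
|\varphi_B(x)-\varphi_B(y)|^q\lesssim m:=\frac{\nu(B(x,s))}{\nu(B)}
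\end{equation}
for each $B\in\B$ with $\varphi_B(x)\ne0$. For such a ball, $R(x,x_B)<r_B/2$.

If $s>r_B/2$, then $B\subset B(x,3s)$, so $m\gtrsim1$ and \eqref{goal} holds. If $s\le r_B/2$, then $B(x,s)\subset B$. With $\tau=s/r_B$, inequality \eqref{dom} says that $\tau^{\alpha+\eps}\lesssim m$ and $\tau^\eps\gamma_B(B(x,s))\lesssim m$. Hence by \eqref{osc},
\[(\varphi_B(x)-\varphi_B(y))^2\le3\,\tau^{1-\eps}\cdot\tau^\eps\gamma_B(B(x,s))\lesssim m^{\frac{1-\eps}{\alpha+\eps}}\cdot m=m^{2/q},\]
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dsvol}, the limit exists and $\ds=2\alpha_\mu/(1+\alpha_\mu)<2$. By Theorem \ref{main2}, $\ard(X,R)\le q$ for every $q\in(\ds,2)$. Letting $q$ decrease to $\ds$ completes the proof.
\end{proof}

\end{document}
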